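\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\A{\mathbf{A}}
\def\E{\mathbf{E}}
\def\G{\mathbf{G}}
\def\ve{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Conley index at resonance]{The Conley index of the strongly damped wave equation at resonance without Landesman--Lazer conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the union $K_\infty$ of the bounded orbits of $\ddot u=-Au-cA\dot u+\lambda u+F(u)$, where $\lambda$ is an eigenvalue of $A$. Kokocki computed its Conley index for bounded $F$ under two geometric conditions. We replace them by sharp sign conditions, allow sublinear $F$, and prove a formula that expresses the index through a vector field on the eigenspace. For the wave equation on a domain and a simple eigenvalue, no resonance condition remains: $K_\infty$ is compact if and only if the set of equilibria is bounded, and two signs determine its index. This equivalence fails for a double eigenvalue. We also obtain indices that are not spheres, and we treat linear growth up to the adjacent eigenvalue.
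\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the strongly damped wave equation
\begin{equation}\label{pde}
u_{tt}=\Delta u+c\Delta u_t+\lambda u+f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $c>0$ and $\Omega\subset\R^N$ is a bounded domain. Let $\lambda_1<\lambda_2<\dots$ be the distinct Dirichlet eigenvalues of $-\Delta$, and let $d_l$ be the total multiplicity of $\lambda_1,\dots,\lambda_l$, with $d_0=0$. We ask when the union $K_\infty$ of all bounded orbits is compact, and what its Conley index is.

For bounded $f$ and $\lambda_k<\lambda<\lambda_{k+1}$, the set $K_\infty$ is always compact and has index $\Sigma^{d_k}$, by Rybakowski \cite{R1}. At resonance, that is for $\lambda=\lambda_k$, it can be empty or unbounded. Kokocki \cite{K2} treated this case for the abstract equation
\begin{equation}\label{eq}
\ddot u=-Au-cA\dot u+\lambda u+F(u),
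\end{equation}
with $A$ sectorial and $F$ bounded. Write $X_0=\ker(\lambda-A)$ and let $P$ be the spectral projection onto $X_0$. His conditions $(G1)$ and $(G2)$ require, with the upper and lower sign respectively, that for all balls $B_1\subset X^\alpha\cap\ker P$ and $B_2\subset X_0$ there be $\rho>0$ with
\[
\pm\<F(x+y),x+z\>>\rho\qquad\text{for }y\in B_1,\ z\in B_2\text{ and all large }x\in X_0.
\]
His main theorem \cite[Theorem 4.2]{K2} gives the index $\Sigma^{d_k}$ under $(G1)$ and $\Sigma^{d_{k-1}}$ under $(G2)$. This covers the Landesman--Lazer conditions \cite{LL} and certain strong resonance conditions. Related formulas are known for the heat equation \cite{K1}, for reaction--diffusion systems \cite{K3}, and for parabolic equations on $\R^N$ \cite{CK1,CK2}. At resonance these works also assume a bounded nonlinearity with a condition of Landesman--Lazer or sign type, and the index is a sphere.

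Our first result sharpens Kokocki's theorem in its own setting. Theorem \ref{th-sign} allows sublinear $F$ and replaces $(G1)$ and $(G2)$ by
\[
\<F(x+y),x\>>0\qquad\text{and}\qquad \<F(x+y),x\><-(c\lambda)^{-2}|PF(x+y)|^2 .
\]
The constant $(c\lambda)^{-2}$ is optimal whenever $\lambda$ is not simple.

Our main result, Theorem \ref{th-main}, needs no sign condition. Let $g$ be the Lyapunov--Schmidt vector field of the stationary problem, which is defined outside a ball of $X_0$. We show that far from the origin all bounded orbits follow $g$ with a small \emph{relative} error, however fast $g$ decays. If the bounded orbits of $g$ stay uniformly bounded under such errors, then
\[
h(\Phi,K_\infty)=\Sigma^{d_{k-1}}\wedge h(g).
\]
The proof uses a flatness property of $F$ at infinity. This property holds for every sublinear Lipschitz function $f$ that depends continuously on $x$ in the Lipschitz seminorm. The Lipschitz constant need not be small, in contrast with the invariant manifold reduction of \cite{JLX}.

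For such $f$ and a simple eigenvalue this answers both questions completely. \emph{The set $K_\infty$ is compact if and only if the set of equilibria is bounded, and its index is then $\Sigma^{d_k}$, $\Sigma^{d_{k-1}}$ or trivial, according to the signs of $g$ at the two ends of $X_0$} (Theorem \ref{th-pde}). Simplicity cannot be dropped, as a counterexample on the disc shows (Theorem \ref{th-counter}). For arbitrary multiplicity we prove the same equivalence under the Ahmad--Lazer--Paul condition \cite{ALP}, and we compute the index when the Landesman--Lazer integral changes sign. Finally, Theorem \ref{th-lin} lets $f$ grow linearly, up to and including the adjacent eigenvalue, for every $c>0$.

Several ingredients are borrowed. The spectral decomposition and the coordinate $\xi$ below come from \cite{K2}. The first sign condition is Hartman's \cite{Ha}; it appears for the heat equation in \cite{K1}. Guiding functions go back to Krasnosel'skii \cite{Kr}, and our weighted estimate is of the kind used for centre manifolds \cite{VI}. The flatness lemma is related to the Riemann--Lebesgue lemmas for oscillating nonlinearities \cite{So}. The stationary estimate behind Theorem \ref{th-lin} follows ideas of \cite{BF,IN}.

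Section 2 contains the linear estimates and Section 3 the continuation principle. The index formulas are proved in Section 4 and applied to \eqref{pde} in Section 5.

\medskip
\noindent\textbf{Notation and terminology.} A \emph{bounded orbit} is a bounded mild solution defined on $\R$. We write $h$ for the Conley index in the sense of \cite{R2}, $\Sigma^d$ for the homotopy type of the pointed $d$-sphere, and $\overline0$ for that of a point. The quotient $Y/\emptyset$ is $Y$ with a disjoint base point. Constants $C$ never depend on the orbit or on a homotopy parameter.

\section{Spectral decomposition}

Let $A$ be a sectorial operator on a separable real Banach space $(X,\|\cdot\|)$. We keep the assumptions of \cite{K2}:
\begin{itemize}
\item[$(A1)$] $A$ is positive and has compact resolvents;
\item[$(A2)$] $X$ embeds continuously in a Hilbert space $H$, with product $\<\cdot,\cdot\>$ and norm $|\cdot|$;
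\item[$(A3)$] $A$ has a self-adjoint extension $\widehat A$ in $H$.
\end{itemize}
The spectrum of $A$ then consists of eigenvalues $0<\lambda_1<\lambda_2<\dots$ of finite multiplicity, and $d_l$ is defined as before. Fix $\lambda=\lambda_k$ and $\alpha\in(0,1)$, and put $Q=I-P$ and $\gamma=c\lambda$. The norm of $X^\alpha=D(A^\alpha)$ is $\|\cdot\|_\alpha$.

At non-real points the resolvents of $A$ and $\widehat A$ agree on $X$. By Stone's formula, every $u\in X$ is therefore the orthogonal sum in $H$ of its Riesz projections. After replacing $H$ by the closure of $X$, we obtain an orthonormal basis $(e_i)$ of $H$ with $Ae_i=\mu_ie_i$. Put
\[
|u|_\sigma^2=\sum_i\mu_i^\sigma\<u,e_i\>^2,\qquad H_1=\{u\in H:|u|_1<\infty\}.
\]
On $\E=X^\alpha\times X$ let $\A(u,v)=(-v,A(u+cv)-\lambda u)$, defined when $u+cv\in D(A)$.

\begin{proposition}[{\cite[Propositions 2.4 and 2.5]{K2}}]\label{spec}
The operator $-\A$ generates a $C_0$ semigroup $S(t)$ that commutes with $(u,v)\mapsto(Pu,Pv)$. The kernel of this projection is a direct sum $\E_-\oplus\E_+$ of closed invariant subspaces, with $\dim\E_-=d_{k-1}$. The semigroup decays exponentially on $\E_+$. On $\E_-$ it extends to a group that decays exponentially as $t\to-\infty$.
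\end{proposition}

For $w=(u,v)\in\E$ we use the coordinates
\[
\xi=P(u+v/\gamma),\qquad \zeta=(u-\xi,v),
\]
and we write $\Pi w=(\xi,0)$. On $X_0\times X_0$ we have $\A(u,v)=(-v,\gamma v)$. Hence $S(t)$ is the identity on the range of the projection $\Pi$. On $\ker\Pi$ it has an exponential dichotomy with unstable dimension $d_{k-1}$.

\begin{lemma}\label{lin}
There are $C,\eta>0$ with the following property. Let $q:\R\to X$ be bounded and continuous, and let $w=(u,\dot u)$ be a mild solution of $\dot w=-\A w+(0,q)$ on $\R$ with bounded $\zeta$. Then $\gamma\dot\xi=Pq$ and
\begin{align}
\|\zeta(t)\|_\E&\le C\int_\R e^{-2\eta|t-\tau|}\|q(\tau)\|\,d\tau,\label{l1}\\
|u(t)-\xi(t)|_{\sigma+2}&\le C\int_\R e^{-2\eta|t-\tau|}|q(\tau)|_\sigma\,d\tau\qquad(\sigma=-1,0).\label{l2}
\end{align}
\end{lemma}

\begin{proof}
The dichotomy gives \eqref{l1}. The coefficients $u_i=\<u,e_i\>$ and $q_i=\<q,e_i\>$ satisfy
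\begin{equation}\label{mode}
\ddot u_i+c\mu_i\dot u_i+(\mu_i-\lambda)u_i=q_i .
\end{equation}
The equations with $\mu_i=\lambda$ give $\gamma\dot\xi=Pq$ and
\begin{equation}\label{vel}
\gamma(\xi-Pu)(t)=P\dot u(t)=\int_{-\infty}^te^{-\gamma(t-\tau)}Pq(\tau)\,d\tau .
\end{equation}
If $\mu_i\ne\lambda$, the characteristic roots of \eqref{mode} lie off the imaginary axis. Since $u_i$ is bounded, $u_i=G_i*q_i$ for an exponentially decaying Green function $G_i$. As $\mu_i\to\infty$, the roots satisfy $r_i\to-1/c$ and $r_i'\sim-c\mu_i$. For large $i$ we thus have $G_i(t)=(e^{r_it}-e^{r_i't})/(r_i-r_i')$ for $t>0$, and $G_i(t)=0$ for $t<0$. Hence $|G_i(t)|\le C\mu_i^{-1}e^{-2\eta|t|}$ uniformly in $i$. Minkowski's inequality and \eqref{vel} now give \eqref{l2}.
\end{proof}

\section{Continuity and compactness properties of semiflows}

Consider the equations
\[
\dot w=-\A w+\G(\nu,w),\qquad \nu\in[0,1],
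\]
where $\G:[0,1]\times\E\to\E$ is continuous and maps bounded sets to relatively compact sets. Suppose that $\G$ is locally Lipschitz in $w$ and grows at most linearly, both uniformly in $\nu$. The contraction principle and Gronwall's inequality give a continuous family of global semiflows $\Psi^\nu$.

\begin{proposition}\label{cont}
The closure of each bounded orbit of $\Psi^\nu$ is compact and invariant. If the bounded orbits of all $\Psi^\nu$ lie in one ball, then each $K_\infty(\Psi^\nu)$ is a compact isolated invariant set, and its index is independent of $\nu$.
\end{proposition}

\begin{proof}
Suppose that solutions $w_n$ of $\Psi^{\nu_n}$ stay in a fixed ball on $[0,t_n]$, where $t_n\to\infty$. Apply the variation of constants formula on $[t_n-T,t_n]$. The integral terms lie in a compact set. By Proposition \ref{spec}, the points $S(T)w_n(t_n-T)$ lie within $o(1)$, as $T\to\infty$, of a bounded subset of a finite dimensional space. Hence $\{w_n(t_n)\}$ is totally bounded. Closed balls are therefore admissible for the family. The assertions follow from the compactness of maximal invariant subsets of admissible sets and from the continuation theorem \cite[Theorem I.12.2]{R2}.
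\end{proof}

A hyperbolic linear semiflow with unstable dimension $d$ has $K_\infty=\{0\}$ and index $\Sigma^d$ \cite[Theorem I.11.1]{R2}. Put $\kappa=\gamma^2/10$. For $F=\pm\kappa P$, the $X_0$ component of \eqref{eq} is $\ddot x+\gamma\dot x=\pm\kappa x$. The index is then $\Sigma^{d_k}$ for the upper sign and $\Sigma^{d_{k-1}}$ for the lower sign. We shall twice use the homotopy
\begin{equation}\label{hom}
F_\nu=\nu F\pm(1-\nu)\kappa P .
\end{equation}

\section{Conley index formulas for invariant sets}

In this section $F:X^\alpha\to X$ satisfies:
\begin{itemize}
\item[$(F1)$] $F$ is locally Lipschitz and maps bounded sets to relatively compact sets;
\item[$(F2)$] $\omega(r):=1+\sup\{\|F(u)\|:\|u\|_\alpha\le r\}=o(r)$ as $r\to\infty$.
\end{itemize}
Let $\Phi$ be the semiflow of \eqref{eq} on $\E$. We say that $(S_+)$, respectively $(S_-)$, holds if for every $b>0$ there is $R$ such that
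\begin{align}
\<F(x+y),x\>&>0,\tag{$S_+$}\\
\<F(x+y),x\>&<-\gamma^{-2}|PF(x+y)|^2,\tag{$S_-$}
\end{align}
whenever $x\in X_0$, $|x|\ge R$, $y\in QX^\alpha$ and $\|y\|_\alpha\le b\,\omega(b|x|)$.

\begin{theorem}\label{th-sign}
Assume $(F1)$ and $(F2)$.
\begin{enumerate}
\item[(i)] Under $(S_+)$, the set $K_\infty$ is compact and $h(\Phi,K_\infty)=\Sigma^{d_k}$.
\item[(ii)] Under $(S_-)$, the set $K_\infty$ is compact and $h(\Phi,K_\infty)=\Sigma^{d_{k-1}}$.
\item[(iii)] If $\dim X_0\ge2$, there is a bounded $F$ for which $K_\infty$ is unbounded, although $(S_-)$ holds with $\gamma^{-2}$ replaced by any smaller constant.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.2]{K2}. If $F$ is bounded, then $y$ ranges over a ball. Taking $z=0$ in $(G1)$ gives $(S_+)$, and taking $z=\gamma^{-2}PF(x+y)$ in $(G2)$ gives $(S_-)$.
\end{remark}

To dispense with sign conditions we assume that $F$ is \emph{flat at infinity}:
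\begin{itemize}
\item[$(F3)$] for every $\ve>0$ there is $R$ such that $|F(u)-F(\bar u)|_{-1}\le\ve|u-\bar u|_1$ for all $u,\bar u\in X^\alpha\cap H_1$ with $|P\bar u|\ge R(1+|Q\bar u|_1)$.
\end{itemize}
By Lemma \ref{ls} below, for $x\in X_0$ with $|x|\ge R_0$ the equation
\begin{equation}\label{aux}
(A-\lambda)y=QF(x+y),\qquad y\in QD(A),
\end{equation}
has a unique solution $y(x)$. Put
\[
\phi(x)=F(x+y(x)),\qquad g(x)=P\phi(x).
\]
The zeros of the \emph{reduced field} $g$ correspond to the equilibria with $|Pu|\ge R_0$.

For $R\ge R_0$, a \emph{$(\delta,R)$-curve} is a bounded $C^1$ map $x:\R\to X_0$ such that
\[
|\dot x-g(x)|\le\delta|g(x)|\qquad\text{whenever }|x|\ge R .
\]
We call $g$ \emph{tame} if there is $\delta>0$ such that, for each $R$, the $(\delta,R)$-curves are uniformly bounded. In that case take a locally Lipschitz field $\tilde g$ on $X_0$ with $|\tilde g-g|\le\delta|g|$ outside a ball, for instance an extension of $g$. The bounded orbits of $\dot x=\tilde g(x)$ form a compact set, whose index we denote by $h(g)$. A convex homotopy shows that $h(g)$ does not depend on $\tilde g$.

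\begin{theorem}\label{th-main}
Assume $(F1)$--$(F3)$.
\begin{enumerate}
\item[(i)] If $g$ is tame, then $K_\infty$ is compact and $h(\Phi,K_\infty)=\Sigma^{d_{k-1}}\wedge h(g)$.
\item[(ii)] If $\dim X_0=1$, then $K_\infty$ is compact if and only if the set of equilibria is bounded. In that case $\<g(x),x\>$ has a constant nonzero sign near each end of $X_0$, and
\[
h(\Phi,K_\infty)=\begin{cases}\Sigma^{d_k}&\text{if both signs are positive},\\ \Sigma^{d_{k-1}}&\text{if both signs are negative},\\ \overline0&\text{if the signs differ}.\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{Preparation for the proofs}

\begin{lemma}\label{ls}
Assume $(F1)$--$(F3)$. There is $R_0$ such that \eqref{aux} has a unique solution for $|x|\ge R_0$. The map $\phi$ is continuous into $X$, $\|\phi(x)\|=o(|x|)$, and $g$ is Lipschitz. For every $\ve>0$ and all sufficiently large $|x|$,
\begin{align}
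|F(u)-\phi(x)|_{-1}&\le\ve|u-x-y(x)|_1&&\text{for all }u\in X^\alpha\cap H_1,\label{f1}\\
|\phi(x')-\phi(x)|_{-1}&\le\ve|x'-x|&&\text{for all }|x'|\ge R_0.\label{f2}
\end{align}
\end{lemma}

\begin{proof}
The operator $T=(A-\lambda)^{-1}Q$ is bounded from $X$ to $D(A)$ and compact from $X$ to $X^\alpha$, and $|Tq|_1\le C|q|_{-1}$. By $(F2)$ and Schauder's theorem, $y=TF(x+y)$ has a solution. Every solution satisfies $\|y\|_\alpha\le C\omega(C|x|+\|y\|_\alpha)$. Hence $\|y\|_\alpha$, $\|F(x+y)\|$ and $|y|_1$ are $o(|x|)$, and $(F3)$ applies to $\bar u=x+y$ for large $|x|$. If $y'$ is a solution for $x'$, then
\[
|y'-y|_1\le C\ve\big(|x'-x|+|y'-y|_1\big).
\]
So for $|x|\ge R_0$ the solution is unique and Lipschitz into $H_1$. It is continuous into $X^\alpha$, since locally it takes values in a compact subset of that space. The remaining claims follow from $(F3)$.
\end{proof}

We call a $C^1$ function $V$, defined outside a ball of $X_0$, a \emph{guiding function} if for some $a\in(0,1]$ and all large $|x|$
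\begin{equation}\label{guide}
\<g(x),\nabla V(x)\>\ge a\,|g(x)|\,|\nabla V(x)|>0 .
\end{equation}

\begin{lemma}\label{tame}
Let $V$ be a guiding function.
\begin{enumerate}
\item[(a)] If $V\to+\infty$ or $V\to-\infty$ as $|x|\to\infty$, then $g$ is tame, and $h(g)=\Sigma^{\dim X_0}$ or $h(g)=\Sigma^0$, respectively.
\item[(b)] If $V$ is positively homogeneous of degree one, then $g$ is tame and $h(g)=[D/D_+]$. Here $D$ is the closed unit ball of $X_0$ and $D_+=\{x\in\partial D:V(x)\ge0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\delta=a/2$. It suffices to consider large $R$. Along a $(\delta,R)$-curve, when $|x|\ge R$,
\begin{equation}\label{len}
\frac d{dt}V(x)\ge\frac a2|g|\,|\nabla V|\ge\frac a3|\nabla V|\,|\dot x| .
\end{equation}
The middle term is bounded away from zero on a bounded curve, so each excursion into $\{|x|>R\}$ lasts a finite time. During it $V$ increases, and $|V|\le\max_{|x|=R}|V|$. In case (a) this bounds the excursion. In case (b), $|\nabla V|$ has a positive lower bound, so \eqref{len} bounds its length. Thus $g$ is tame.

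(a) For large $b$ let $U=\{|x|\ge R,\ |V|\ge b\}$, and let $\mathcal N$ be the closure of $X_0\setminus U$. For a Lipschitz extension of $g$, the set $\mathcal N$ is an isolating block containing all bounded orbits. The flow crosses $\partial\mathcal N$ transversally and identifies $U$ with $\partial\mathcal N\times[0,\infty)$. If $V\to-\infty$, the exit set is empty and $\mathcal N$ is a deformation retract of $X_0$, so $h(g)=\Sigma^0$. If $V\to+\infty$, the exit set is $\partial\mathcal N$. Then $\mathcal N/\partial\mathcal N$ is the sphere $X_0\cup\{\infty\}$ with the collared, contractible cone $U\cup\{\infty\}$ collapsed. Hence $h(g)=\Sigma^{\dim X_0}$.

(b) By Euler's identity, $0$ is a regular value of $V|_{\partial D}$. A small $C^1$ change of $V|_{\partial D}$ thus moves $D_+$ by an isotopy, and it preserves \eqref{guide} with a smaller $a$. We may therefore assume that $V$ is smooth off the origin. Let $\tilde g$ extend $g$. The fields $\nu\tilde g+(1-\nu)|x|\nabla V$ all satisfy \eqref{guide}, so the length estimate bounds their bounded orbits uniformly. Along a nonzero solution of $\dot x=|x|\nabla V(x)$,
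\[
\frac d{dt}|x|=V(x),\qquad \frac{d^2}{dt^2}|x|=|x|\,|\nabla V(x)|^2>0 .
\]
Hence $0$ is the only bounded orbit, and $D$ is an isolating block with exit set $D_+$.
\end{proof}

\subsection{Proof of Theorem \ref{th-sign}}

\noindent\textbf{Step 1.} For (i) and (ii) it suffices, by Proposition \ref{cont}, to bound the bounded orbits of \eqref{hom} uniformly. The sign in \eqref{hom} is that of $(S_\pm)$. Let $K$ be the closure of such an orbit. Write $x=Pu$, $y=Qu$, $r=\max_K|x|$ and $m=\max_K\|F(u)\|$.

Applying \eqref{l1} to $(y,\dot y)$ gives $\|(y,\dot y)\|_\E\le Cm$ on $K$. Thus $m\le\omega(C(r+m))$, and $(F2)$ gives $m\le\ve r+C_\ve$ for every $\ve>0$. By \eqref{vel}, $|\dot x|\le Cm+\gamma r/10$. It is therefore enough to bound $r$. If $r$ is large, these estimates give
\begin{equation}\label{tube}
\|y\|_\alpha\le C\omega(Cr),\qquad|\dot x|\le\gamma r/8\qquad\text{on }K.
\end{equation}

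\noindent\textbf{Step 2.} We have $\ddot x+\gamma\dot x=q$, where $q=PF_\nu(u)$. Define
\[
W_+=\tfrac12|x|^2+\gamma^{-1}\<x,\dot x\>,\qquad W_-=W_++\gamma^{-2}|\dot x|^2 .
\]
Differentiation gives
\[
\gamma\dot W_+=\<q,x\>+|\dot x|^2,\qquad
\gamma\dot W_-=\<q,x\>+\gamma^{-2}|q|^2-|\dot x-q/\gamma|^2 .
\]
Take a point where $W_\pm$ attains its maximum on $K$. There $\dot W_\pm=0$, because $K$ is invariant. By \eqref{tube}, $|W_\pm-\frac12|x|^2|\le9r^2/64$ on $K$, so $|x|\ge r/2$ at this point. For large $r$, condition $(S_\pm)$ therefore applies there.

Under $(S_+)$ we get $\<q,x\>>0$, so $\dot W_+>0$. Under $(S_-)$, the convex function $q\mapsto\<q,x\>+\gamma^{-2}|q|^2$ is negative both at $PF(u)$ and at $-\kappa x$, so $\dot W_-<0$. Either conclusion is a contradiction. This bounds $r$ and proves (i) and (ii).

\smallskip
\noindent\textbf{Step 3.} Let $L$ be the rotation by $\pi/2$ on a plane in $X_0$, extended by zero on the orthogonal complement. Put
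\[
F(u)=-\varpi^2x+\gamma\varpi Lx,\qquad x=Pu,\quad \varpi=(1+|x|^2)^{-1/2}.
\]
This map is bounded and satisfies $(F1)$, and
\[
\<F(u),x\>=-\varpi^2|x|^2\le-(\gamma^2+\varpi^2)^{-1}|F(u)|^2 .
\]
For every $x$ in the plane, $u(t)=e^{\varpi tL}x$ is a periodic solution. This proves (iii). \qed

\subsection{Proof of Theorem \ref{th-main}}

\noindent\textbf{Step 1.} Let $g$ be tame, with constant $\delta$. Its zeros are constant $(\delta,R_0)$-curves, so $g(x)\ne0$ for large $|x|$. By a partition of unity there is a locally Lipschitz map $\tilde\phi:X_0\to X$ with
\[
\|\tilde\phi(x)-\phi(x)\|\le|g(x)|/|x|\qquad\text{for large }|x| .
\]
For every $\ve>0$ and all sufficiently large $|x|$ we have
\begin{equation}\label{f3}
|\tilde\phi(x')-\phi(x)|_{-1}\le\ve\big(|x'-x|+|g(x)|\big)\qquad\text{for all }x'\in X_0.
\end{equation}
Indeed, if $|x'|\le|x|/2$, the left side is $o(|x|)$. Otherwise use \eqref{f2} and the bound $|g(x')|\le|g(x)|+C|x'-x|$. We consider the homotopy
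\begin{equation}\label{hom2}
\dot w=-\A w+(0,q),\qquad q=\nu F(u)+(1-\nu)\tilde\phi(\xi).
\end{equation}

\noindent\textbf{Step 2.} We claim that there is $R$ such that every bounded orbit of \eqref{hom2} satisfies
\begin{equation}\label{key}
|\gamma\dot\xi-g(\xi)|\le\delta|g(\xi)|\qquad\text{whenever }|\xi|\ge R .
\end{equation}
It suffices to prove this at $t=0$. Put $x=\xi(0)$, $\bar u=x+y(x)$, and
\[
\rho(t)=q(t)-\phi(x),\qquad M=\sup_{t\in\R}e^{-\eta|t|}|\rho(t)|_{-1}<\infty .
\]
By \eqref{aux}, $(A-\lambda)\bar u=\phi(x)-g(x)$. Thus $w-(\bar u,0)$ is a bounded solution of the linear equation with forcing $\rho+g(x)$. Its $\xi$-coordinate is $\xi(t)-x$, which vanishes at $t=0$. Lemma \ref{lin} with $\sigma=-1$ gives
\[
|\xi(t)-x|+|u(t)-\bar u|_1\le Ce^{\eta|t|}\big(M+|g(x)|\big).
\]
The inequalities \eqref{f1} and \eqref{f3} place no restriction on the size of $u$ and $x'$. If $|x|$ is large, they therefore hold along the whole orbit, and
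\[
|\rho(t)|_{-1}\le\ve\big(|u(t)-\bar u|_1+|\xi(t)-x|+|g(x)|\big)\qquad(t\in\R).
\]
Hence $M\le C\ve(M+|g(x)|)$, and so $M\le2C\ve|g(x)|$ for small $\ve$. Since $\gamma\dot\xi(0)-g(x)=P\rho(0)$, a sufficiently small $\ve$ gives \eqref{key}.

\smallskip
\noindent\textbf{Step 3.} By \eqref{key}, $t\mapsto\xi(\gamma t)$ is a $(\delta,R)$-curve, so $|\xi|\le C$. By \eqref{l1}, the number $Z=\sup\|\zeta\|_\E$ satisfies $Z\le C\omega(C+Z)$, so $Z\le C$. By Proposition \ref{cont}, $K_\infty$ is compact and its index can be computed at $\nu=0$.

Put $\tilde g=P\tilde\phi$, so that $|\tilde g-g|\le\delta|g|$ outside a ball. At $\nu=0$, equation \eqref{hom2} is the case $\theta=1$ of
\[
\gamma\dot\xi=\tilde g(\xi),\qquad\dot\zeta=-\A\zeta+\theta(I-\Pi)(0,\tilde\phi(\xi)),\qquad\theta\in[0,1].
\]
The bounded orbits of this family are uniformly bounded: $\xi$ by tameness, and then $\zeta$ by the dichotomy. At $\theta=0$ the semiflow is a product. Its factors have indices $h(g)$ and $\Sigma^{d_{k-1}}$, and the product formula gives (i).

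\smallskip
\noindent\textbf{Step 4.} Let $\dim X_0=1$. If $K_\infty$ is compact, the set of equilibria is bounded. Conversely, if that set is bounded, then $g(x)\ne0$ for large $|x|$. Hence $\<g(x),x\>$ has a constant sign near each end of $X_0$. On each half-line put $V(x)=\pm|x|$, with that sign. Then \eqref{guide} holds with $a=1$, so Lemma \ref{tame}(b) and part (i) apply. The set $D_+$ has two points, no point, or one point. Accordingly $h(g)$ is $\Sigma^1$, $\Sigma^0$ or $\overline0$, which proves (ii). \qed

\section{Applications}

Let $\Omega$ be bounded, connected and smooth. Take $X=L^p(\Omega)$ with $2\le p<\infty$, $H=L^2(\Omega)$, and $A=-\Delta$ with the Dirichlet condition. Then $(A1)$--$(A3)$ hold and $H_1=H^1_0(\Omega)$. From now on $x$ denotes a point of $\Omega$. For a continuous function $f:\Omega\times\R\to\R$ consider the conditions:
\begin{itemize}
\item[$(E1)$] $f(\cdot,0)$ is bounded, and $f(x,\cdot)$ is Lipschitz uniformly in $x$;
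\item[$(E2)$] $f(x,s)/s\to0$ as $|s|\to\infty$, uniformly in $x$;
\item[$(E3)$] the Lipschitz constant of $f(x,\cdot)-f(x',\cdot)$ tends to $0$ as $|x-x'|\to0$.
\end{itemize}
Condition $(E3)$ is automatic for $f(x,s)=f_1(s)+f_2(x)$. We do not know whether it can be omitted from Theorem \ref{th-pde}(i). Let $F(u)=f(\cdot,u)$. Since $X^\alpha$ embeds compactly in $X$, $(E1)$ implies $(F1)$. Together with $(E2)$ it implies $(F2)$.

Define
\[
\mathcal G(u)=\int_\Omega\int_0^{u(x)}f(x,s)\,ds\,dx,\qquad J(u)=\tfrac12|u|_1^2-\tfrac\lambda2|u|^2-\mathcal G(u),
\]
and let $\mathcal E=\frac12|\dot u|^2+J(u)$. Consider a solution on $\R$ for which $\zeta$ and $F(u)$ are bounded. By \eqref{l2}, $u$ is locally bounded in $H^2(\Omega)$, hence continuous in $H^1_0(\Omega)$. Multiplying \eqref{mode} by $\dot u_i$, integrating and summing gives
\begin{equation}\label{energy}
\mathcal E(t_0)-\mathcal E(t_1)=c\int_{t_0}^{t_1}|\dot u|_1^2\,dt .
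\end{equation}

\subsection{Properties of the Nemitskii operator}

We use two facts. First, an eigenfunction $e$ is analytic and non-constant, so $e\ne0$ and $\nabla e\neq0$ almost everywhere. Second,
\begin{equation}\label{weak}
m_n\to0\text{ weakly$^*$ in }L^\infty\quad\Longrightarrow\quad\sup_{|u|_1,|v|_1\le1}\Big|\int_\Omega m_nuv\Big|\to0,
\end{equation}
because these products $uv$ form a relatively compact subset of $L^1(\Omega)$.

\begin{lemma}\label{flat}
Conditions $(E1)$--$(E3)$ imply $(F3)$.
\end{lemma}

\begin{proof}
Otherwise there are $\ve>0$ and $u_n,\bar u_n$ with $r_n:=|P\bar u_n|\ge n(1+|Q\bar u_n|_1)$ and
\begin{equation}\label{bad}
|F(u_n)-F(\bar u_n)|_{-1}>\ve|u_n-\bar u_n|_1 .
\end{equation}
Along a subsequence, $\bar u_n/r_n$ converges in $H^1_0$ to an eigenfunction $e$. By $(E2)$, the left side of \eqref{bad} is $o(r_n+|u_n-\bar u_n|_1)$. Hence $|u_n-\bar u_n|_1=o(r_n)$.

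By $(E3)$ and a partition of unity, $f$ differs from a finite sum $\sum\chi_i(x)f(x_i,s)$ by a function with arbitrarily small Lipschitz constant in $s$. It therefore suffices to show that the left side of \eqref{bad} is $o(|u_n-\bar u_n|_1)$ when $f=\chi(x)\varphi(s)$, with $\chi$ bounded and $\varphi$ Lipschitz and sublinear.

Let $\varphi'$ be a bounded Borel representative of the derivative. For $\theta\in[0,1]$ put $v_n^\theta=\bar u_n+\theta(u_n-\bar u_n)$, so that $v_n^\theta/r_n\to e$ in $H^1_0$. The chain rule gives
\[
\varphi'(v_n^\theta)\,\nabla v_n^\theta/r_n=\nabla\big(\varphi(v_n^\theta)/r_n\big).
\]
The right side tends to $0$ in distributions, since $\varphi$ is sublinear. Every weak$^*$ limit point $m$ of $\varphi'(v_n^\theta)$ thus satisfies $m\nabla e=0$, so $m=0$. By dominated convergence, $m_n=\chi\int_0^1\varphi'(v_n^\theta)\,d\theta$ tends to $0$ weakly$^*$. Since $F(u_n)-F(\bar u_n)=m_n(u_n-\bar u_n)$, the claim follows from \eqref{weak}.
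\end{proof}

\subsection{Criteria for sublinear nonlinearities}

\begin{theorem}\label{th-pde}
Assume $(E1)$--$(E3)$ and $\lambda=\lambda_k$.
\begin{enumerate}
\item[(i)] If $\lambda$ is simple, then $K_\infty$ is compact if and only if the set of equilibria is bounded. Its index is then given by Theorem \ref{th-main}(ii).
\item[(ii)] Let $f$ be bounded, and let $\mathcal G(v)\to+\infty$ (respectively $-\infty$) as $|v|\to\infty$ in $X_0$. Then the same equivalence holds, and the index is $\Sigma^{d_k}$ (respectively $\Sigma^{d_{k-1}}$).
\item[(iii)] Let $f$ be bounded, with limits $f_\pm(x)$ as $s\to\pm\infty$. Suppose that
\[
\Lambda(v)=\int_{\{v>0\}}f_+v+\int_{\{v<0\}}f_-v
\]
has no critical point in $X_0\setminus\{0\}$. Then $K_\infty$ is compact and
\[
h(\Phi,K_\infty)=\Sigma^{d_{k-1}}\wedge\big[D/\{v\in\partial D:\Lambda(v)\ge0\}\big].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
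By Lemma \ref{flat}, Theorem \ref{th-main} applies. This gives (i).

(ii) Put $V(v)=-J(v+y(v))$. We have $J'(v+y(v))=-g(v)\in X_0$, and $y$ is Lipschitz into $H^1_0$ with values orthogonal to $X_0$. Hence $\nabla V=g$. Since $f$ and $|y|_1$ are bounded, $V=\mathcal G+O(1)$ on $X_0$. If the set of equilibria is bounded, then $V$ is a guiding function and Lemma \ref{tame}(a) applies. The converse is immediate.

(iii) Nodal sets have measure zero. So $\Lambda$ is $C^1$ off the origin, with $\nabla\Lambda(v)=P(f_+1_{\{v>0\}}+f_-1_{\{v<0\}})$. By dominated convergence and compactness of $\partial D$, $g(rv)\to\nabla\Lambda(v)$ uniformly on $\partial D$ as $r\to\infty$. Thus Lemma \ref{tame}(b) applies with $V=\Lambda$.
\end{proof}

The Landesman--Lazer conditions say that $\Lambda>0$ or $\Lambda<0$ on $\partial D$. By Euler's identity they are special cases of (iii). The condition $\nabla\Lambda\ne0$ is of the type used by Nirenberg \cite{Ni} in degree theory.

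\begin{example}\label{disc}
Let $\Omega$ be the unit disc, with polar coordinates $(\varrho,\vartheta)$, and let $k=2$. The unit vectors of $X_0$ are
\[
e_\theta=\mathrm{const}\cdot J_1(\sqrt\lambda\,\varrho)\cos(\vartheta-\theta),
\]
where $J_1$ is the Bessel function and the constant is positive. Take $f=\varrho^{2l}\cos(2l\vartheta)\arctan s$ with $l\ge1$. The Fourier coefficients of $|\cos\vartheta|$ at even frequencies are nonzero, so $\Lambda(e_\theta)$ is a nonzero multiple of $\cos2l\theta$. The set $\{\Lambda\ge0\}\cap\partial D$ consists of $2l$ arcs. Hence $h(\Phi,K_\infty)$ is a wedge of $2l-1$ two-dimensional spheres.
\end{example}

We next show that (i) is false for multiple eigenvalues.

\begin{theorem}\label{th-counter}
Let $\Omega$ be the unit disc, $\lambda=\lambda_2$, and
\[
f(x,s)=\ve x_1\psi'(s),\qquad\psi(s)=s(1+s^2)^{-3/4}.
\]
Then $f$ is bounded and satisfies $(E1)$--$(E3)$. For small $\ve>0$ the set of equilibria is bounded, but $K_\infty$ is unbounded.
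\end{theorem}

\begin{proof}
The first assertion holds because $\psi'$ and $\psi''$ are bounded.

\textbf{Step 1.} Let $u=re_\theta+z$, with $z$ in a bounded subset of $L^\infty$. Then $r|e_\theta|\le C(1+|u|)$, and $|e_\theta|^{-3/4}$ is integrable. As $|s|\to\infty$, both $\psi(s)$ and $-2s\psi'(s)$ are asymptotic to $|s|^{-1/2}\operatorname{sgn}s$. Put $b=\int_\Omega|x_1||e_0|^{-1/2}>0$. Rotating by $\theta$ and using dominated convergence, we obtain, uniformly as $r\to\infty$,
\begin{equation}\label{asym}
r^{1/2}\!\int_\Omega x\,\psi(u)\to b(\cos\theta,\sin\theta),\qquad r^{3/2}\!\int_\Omega x_1\psi'(u)e_\theta\to-\frac b2\cos\theta .
\end{equation}
Since $\psi'(s)^2\le C(1+|s|)^{-3/4}$, we also have
\begin{equation}\label{small}
|F(u)|\le C(1+r)^{-3/8}.
\end{equation}

\textbf{Step 2.} If $u$ is an equilibrium, then $z=Qu$ is bounded in $H^2(\Omega)\subset L^\infty(\Omega)$. Testing the equation with $e_\theta$ gives $\int x_1\psi'(u)e_\theta=0$. Testing it with $\partial_\vartheta u$ and using the rotation invariance of $\Delta$ gives $\int x_2\psi(u)=0$. For large $r$, \eqref{asym} would make both $\cos\theta$ and $\sin\theta$ small. Hence the set of equilibria is bounded.

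\textbf{Step 3.} For small $\ve$ the map $F$ is bounded and has a small Lipschitz constant. The Lyapunov--Perron contraction in the norm $\sup e^{-\eta|t|}\|w(t)\|_\E$ then gives a global centre manifold (see \cite{VI}). That is, for every $v\in X_0$ there is a solution $w_v$ on $\R$ with $\xi(0)=v$ and bounded $\zeta$, and $w_v(0)$ is continuous in $v$.

Along these solutions $|\dot\xi|\le C$, and $u-\xi$ is uniformly bounded in $H^2(\Omega)$ by \eqref{l2}. In particular $\mathcal E(w_v(0))$ is continuous in $v$. If $\xi(t)=re_\theta$, then \eqref{small} gives
\[
|F(u(\tau))|\le C(1+r)^{-3/8}(1+|t-\tau|)^{3/8}.
\]
By \eqref{l2}, and by \eqref{l1} used with $X=L^2$, we get $|u(t)-\xi(t)|_1+|\dot u(t)|=O(r^{-3/8})$. The quadratic part of $\mathcal E$ depends only on $u-\xi$ and $\dot u$, so it is $O(r^{-3/4})$. By \eqref{asym},
\begin{equation}\label{en}
\mathcal E(t)=-\ve b\,r^{-1/2}\big(\cos\theta+o(1)\big)\qquad\text{as }r\to\infty,
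\end{equation}
uniformly in $v$ and $t$.

Every large circle in $X_0$ therefore contains a point $v$ with $\mathcal E(w_v(0))=0$. By \eqref{energy}, either $w_v$ is constant for $t\ge0$, or its energy eventually stays below a negative number. In the second case \eqref{en} shows that $\xi$ is bounded for $t\ge0$. The same argument applies for $t\le0$, with a positive number. So $w_v$ is a bounded orbit, and $K_\infty$ is unbounded.
\end{proof}

\subsection{A criterion for nonlinearities of linear growth}

We now assume only $(E1)$. Call a function $\varphi(x,s)$ \emph{positive at} an eigenvalue $\mu$ if one of the following holds.
\begin{itemize}
\item[$(P1)$] $s\varphi(x,s)\ge0$ for all $(x,s)$, with strict inequality for $0<|s|<s_0$, where $s_0>0$.
\item[$(P2)$] For some $\beta\in[0,1]$ we have $s\varphi(x,s)\ge-C|s|^\beta$ for $|s|\ge1$, and
\[
I(e):=\int_{\{e>0\}}\varphi_+|e|^\beta+\int_{\{e<0\}}\varphi_-|e|^\beta\in(0,+\infty]
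\]
for every eigenfunction $e$ of $\mu$. Here $\varphi_\pm(x)=\liminf_{s\to\pm\infty}s\varphi(x,s)/|s|^\beta$.
\end{itemize}
Condition $(P2)$ is of Landesman--Lazer type for $\beta=1$ and of strong resonance type for $\beta=0$. Intermediate exponents were used in \cite{K3}. Condition $(P1)$ allows any decay at infinity, even compact support in $s$.

\begin{theorem}\label{th-lin}
Assume $(E1)$, and let $\lambda=\lambda_k$ and $j\in\{k-1,k\}$. Suppose that
\[
\varphi^\flat=f+(\lambda-\lambda_j)s\qquad\text{and}\qquad\varphi^\sharp=(\lambda_{j+1}-\lambda)s-f
\]
are positive at $\lambda_j$ and at $\lambda_{j+1}$, respectively; the first condition is omitted if $j=0$. Then, for every $c>0$, the set $K_\infty$ is compact and $h(\Phi,K_\infty)=\Sigma^{d_j}$.
\end{theorem}

Thus $\lambda+f(x,s)/s$ may oscillate over the whole closed interval $[\lambda_j,\lambda_{j+1}]$ at infinity. Linear functions $f$ show that no larger interval is possible. If $f$ is sublinear, the condition at the eigenvalue other than $\lambda$ holds automatically.

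Write $u=u^\flat+u^\sharp$, where $u^\flat$ is the projection of $u$ onto the eigenspaces of $\lambda_1,\dots,\lambda_j$. Put $B(u)=J'(u)[u^\sharp-u^\flat]$. Call $u$ \emph{balanced} if $\big||u^\sharp|_1^2-|u^\flat|_1^2\big|\le\frac12|u|_1^2$.

\begin{lemma}\label{static}
Under the hypotheses of Theorem \ref{th-lin} there is $R$ such that $B(u)>0$ for $|u|_1\ge R$, and $B(u)\ge1$ if in addition $u$ is balanced.
\end{lemma}

\begin{proof}
Let $r_n=|u_n|_1\to\infty$, $B(u_n)\le1$ and $v_n=u_n/r_n$. It suffices to find a subsequence along which $B(u_n)>0$ and $v_n$ converges in $H^1_0$ to an eigenfunction.

Write each of $\varphi^\flat,\varphi^\sharp$ as $\varphi=ms+\rho$, with $0\le m\le C$. Under $(P1)$ take $\rho=0$. Under $(P2)$ take $\rho=\varphi$ where $|s|<1$ or $s\varphi<0$, and $\rho=0$ elsewhere; then $|\rho|\le C(1+|s|)^{\beta-1}$. If $j=0$, choose $\lambda_0$ so negative that $s\varphi^\flat\ge0$ for $|s|\ge1$, and split $\varphi^\flat$ as under $(P2)$. Let $m_n,\rho_n$ denote the values at $(x,u_n(x))$.

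Along a subsequence, $v_n\to v$ weakly in $H^1_0$, strongly in $L^2$ and almost everywhere. We may also assume that $m_n^\flat,m_n^\sharp$ have weak$^*$ limits $\bar m^\flat,\bar m^\sharp\ge0$. Where $v\ne0$ we have $\bar m^\flat+\bar m^\sharp=\lambda_{j+1}-\lambda_j$. Redefine the two nonnegative functions on $\{v=0\}$ so that this holds everywhere. Then $\varphi^\flat(\cdot,u_n)/r_n\to\bar m^\flat v$ weakly in $L^2$, and
\begin{align*}
0\ge\lim\frac{B(u_n)}{r_n^2}={}&(1-|v|_1^2)+\big(|v^\sharp|_1^2-\lambda_{j+1}|v^\sharp|^2\big)+\big(\lambda_j|v^\flat|^2-|v^\flat|_1^2\big)\\
&+\int_\Omega\bar m^\flat(v^\flat)^2+\int_\Omega\bar m^\sharp(v^\sharp)^2 .
\end{align*}
All five terms are nonnegative, so they vanish. Hence $v_n\to v\ne0$ in $H^1_0$, and each of $v^\flat,v^\sharp$ is zero or an eigenfunction, of $\lambda_j$ and $\lambda_{j+1}$ respectively. They cannot both be nonzero, since then $\bar m^\flat=\bar m^\sharp=0$ almost everywhere.

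If $v=v^\flat$, put $\varphi=\varphi^\flat$ and $z_n=u_n^\sharp$. If $v=v^\sharp$, put $\varphi=\varphi^\sharp$ and $z_n=u_n^\flat$. In both cases $v\neq0$ almost everywhere, so the corresponding $m_n$ tend to $0$ weakly$^*$. Moreover, for some $a>0$,
\[
B(u_n)\ge a|z_n|_1^2+\int_\Omega\varphi(x,u_n)(u_n-2z_n).
\]
Fix $\ve\in(0,1)$. We have $2m_n|u_nz_n|\le\ve m_nu_n^2+\ve^{-1}m_nz_n^2$, and $\int m_nz_n^2=o(|z_n|_1^2)$ by \eqref{weak}. For large $n$ this gives
\[
B(u_n)\ge(1-\ve)\int_\Omega\varphi(x,u_n)u_n-\ve\int_\Omega|\rho_nu_n|-C|\rho_n|^2 .
\]
Under $(P1)$ the right side is positive, because a nonzero function $u\in H^1_0$ satisfies $0<|u(x)|<s_0$ on a set of positive measure. Under $(P2)$ we have $\int|\rho_nu_n|\le Cr_n^\beta$ and $|\rho_n|^2=o(r_n^\beta)$. For $\beta=0$ the latter follows from $|u_n(x)|\to\infty$ almost everywhere. Fatou's lemma then gives
\[
\liminf r_n^{-\beta}B(u_n)\ge(1-\ve)I(v)-C\ve,
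\]
which is positive for small $\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-lin}]
Use \eqref{hom}, with the upper sign if $j=k$ and the lower sign if $j=k-1$. Each $F_\nu$ is a gradient, so \eqref{energy} holds for the corresponding energy $\mathcal E_\nu$. The analogue of $B$ is $B_\nu=\nu B+(1-\nu)B_0$, where
\[
B_0(u)=\sum_i|\mu_i-\lambda|\<u,e_i\>^2+\kappa|Pu|^2\ge C^{-1}|u|_1^2 .
\]
Hence Lemma \ref{static} holds for all $B_\nu$ with a common $R$. In particular all equilibria satisfy $|u|_1<R$.

\textbf{Step 1.} Take a bounded orbit. On its compact closure $u$ is bounded in $H^2(\Omega)$, so $|u|_1$ and $\mathcal E_\nu$ are continuous there. By \eqref{energy}, its limit sets consist of equilibria. Therefore $|u(t)|_1<R$ for large $|t|$, and
\begin{equation}\label{diss}
|\mathcal E_\nu|\le C,\qquad\int_\R|\dot u|_1^2\,dt\le C .
\end{equation}

\textbf{Step 2.} Put $W=\frac c2\big(|u^\sharp|_1^2-|u^\flat|_1^2\big)+\<\dot u,u^\sharp-u^\flat\>$. Multiplying \eqref{mode} by $\pm u_i$, integrating and summing, we obtain
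\[
\dot W=|\dot u^\sharp|^2-|\dot u^\flat|^2-B_\nu(u).
\]
Let $(t_0,t_1)$ be a component of $\{t:|u(t)|_1>R\}$; it is a bounded interval. At its endpoints $|u|_1=R$, so $|\dot u|\le C$ by \eqref{diss}, and $|W|\le C$. Since $B_\nu(u)>0$ on the interval, \eqref{diss} gives
\[
\int_{t_0}^{t_1}B_\nu(u)\,dt\le C,\qquad|W|\le C\ \text{ on }[t_0,t_1].
\]
By the bound on $W$, there is a constant $R'\ge R$ such that $u$ is balanced whenever $|u|_1\ge R'$ and $|\dot u|_1\le1$. At those times $B_\nu(u)\ge1$. Consequently
\[
|\dot u|_1\le B_\nu(u)+|\dot u|_1^2\qquad\text{whenever }|u|_1\ge R'.
\]
Integrating from the last time at which $|u|_1=R'$ gives $|u|_1\le R'+C$ on $\R$.

\textbf{Step 3.} Now \eqref{diss} gives $|\dot u|\le C$, so $|\xi|\le C$. Since $X^\alpha$ embeds compactly in $L^p$, we have $\|u\|\le\ve\|u\|_\alpha+C_\ve|u|$ for every $\ve>0$. By \eqref{l1} and $(E1)$,
\[
\sup\|\zeta\|_\E\le C\big(1+\sup\|u\|\big)\le\tfrac12\sup\|\zeta\|_\E+C .
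\]
The bounded orbits are thus uniformly bounded in $\E$, and Proposition \ref{cont} completes the proof.
\end{proof}

\end{document}
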